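# The injectivity radius of a flag manifold, without curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garnier proved that the flag manifold $K/T$ of a compact simple Lie group, with its Killing metric, has injectivity radius $\pi\sqrt{h^\vee}$. We give a short direct proof. The logarithm of a path from $e^X$ to $T$ is wrapped onto a round sphere, where the required length bound is the distance from a point to an equator. The same proof covers partial and real flag manifolds. An independent appendix gives a short derivation of Garnier's equivariant cell structure on $O(3)/O(1)^3$.

## 1. Introduction

Let $K$ be a compact connected Lie group with simple Lie algebra $\mathfrak k$ and Killing form $\kappa$. Let $T$ be a maximal torus with Lie algebra $\mathfrak t$, and let $o$ be the base point of $K/T$. The Weyl group $W=N_K(T)/T$ is a subset of $K/T$. The dual Coxeter number is $h^\vee=1+\langle\rho,\theta^\vee\rangle$, where $\theta$ is the highest root and $\rho$ is half the sum of the positive roots.

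**Theorem A** (Garnier [G]). *With the metric induced by $-\kappa$,*
$$\operatorname{inj}(K/T)=\pi\sqrt{h^\vee}.$$
*This number is also the distance from $o$ to the reflection $s_\alpha\in W$, for every long root $\alpha$.*

**Earlier work.** Püttmann [P] treated the manifolds of flags in the projective planes. For compact symmetric spaces, see Sakai [S] and Yang [Y]. The only proof of Theorem A for all types that I know is Garnier's. It has three parts:

1. Klingenberg's lemma reduces the problem to bounds on curvature and on closed geodesics.
2. O'Neill's formula and a root-space computation bound the curvature.
3. The shortest closed geodesics are found in the simply connected complexification. This uses the connectedness of centralizers of semisimple elements, their generation by root subgroups, and the fact that conjugate elements of $T$ are $W$-conjugate.

**What is new.** The proof in §2 uses none of these three parts. It shows directly that the curves $e^{sX}o$ minimize length, using one eigenvalue estimate for the derivative of $\exp$. It needs no curvature, Jacobi fields, structure theory of the cut locus or algebraic groups. It also extends the formula to all partial flag manifolds (§3).

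**Credit for ideas.** Lemma 1(a) is the explicit form that Rauch's comparison takes in a compact group, and we prove it by linear algebra. Proving minimality by a length-decreasing map to a sphere is a device used by Porta and Recht [PR] and by Durán, Mata-Lorenzo and Recht [DMR], for operator-norm metrics and with different maps.

## 2. Proof of Theorem A

### Conventions

Fix an invariant inner product on $\mathfrak k$ and put $\mathfrak p=\mathfrak t^\perp=T_o(K/T)$. View the roots as vectors in $\mathfrak t$, so that for $H\in\mathfrak t$ the eigenvalues of $\operatorname{ad}H$ are $0$ and the numbers $i\langle\alpha,H\rangle$. **Scale the inner product so that long roots have length $1$.** We show that both numbers in Theorem A then equal $\pi$, and we rescale at the end.

The distance $d(gT,o)$ is the infimum of the lengths of smooth paths in $K$ from $g$ to $T$. By homogeneity, the injectivity radius is the largest $R$ such that all unit-speed geodesics from $o$ minimize on $[0,R]$.

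We use three textbook facts [DK].

**(F1)** The algebra $\mathfrak t$ is its own centralizer, and every $Z\in\mathfrak k$ is conjugate into $\mathfrak t$. So, by Cauchy–Schwarz, the eigenvalues $i\mu$ of the skew operator $\operatorname{ad}Z$ satisfy $|\mu|\le|Z|$.

**(F2)** For a smooth path $Z(s)$ in $\mathfrak k$,
$$e^{-Z}(e^Z)'=E_ZZ',\qquad\text{where}\quad E_Z=\int_0^1e^{-t\operatorname{ad}Z}\,dt .$$

**(F3)** For each root $\alpha$ there is a homomorphism $\varphi_\alpha:SU(2)\to K$ whose differential sends $\operatorname{diag}(i,-i)$ to $\alpha^\vee=2\alpha/|\alpha|^2$ and sends $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ into the real root plane of $\pm\alpha$ in $\mathfrak p$. The element $\varphi_\alpha(J)$ represents $s_\alpha$.

### Wrapping $\mathfrak k$ onto a sphere

Let $\psi(x)=\frac{\sin(x/2)}{x/2}$, with $\psi(0)=1$. This function is even, and it is positive and decreasing on $[0,2\pi)$. Let $S$ be the sphere of radius $2$ about the origin of $\mathbb R\oplus\mathfrak k$. Define the smooth map
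$$\sigma:\mathfrak k\to S,\qquad \sigma(Z)=\Big(2\cos\tfrac{|Z|}2,\ \psi(|Z|)\,Z\Big).$$

**Lemma 1.** *Let $|Z|<2\pi$.*

(a) *$E_Z$ is invertible, and $|E_ZV|\ge|d\sigma_ZV|$ for all $V\in\mathfrak k$.*

(b) *If $e^Z\in T$, then $Z\in\mathfrak t$.*

*Proof.* (a) The operator $E_Z$ is normal, fixes $Z$ and preserves $Z^\perp$. By (F1), its eigenvalues have modulus
$$\Big|\int_0^1e^{-it\mu}\,dt\Big|=\psi(\mu)\ge\psi(|Z|)>0 .$$
So it is invertible, and for $V=V_1+V_2\in\mathbb RZ\oplus Z^\perp$ we get
$$|E_ZV|^2\ \ge\ |V_1|^2+\psi(|Z|)^2|V_2|^2\ =\ |d\sigma_ZV|^2 .$$
The last equality is the metric of $S$ in polar coordinates.

(b) For $H\in\mathfrak t$ we have $E_Z[Z,H]=H-\operatorname{Ad}(e^{-Z})H=0$. By (a), $Z$ centralizes $\mathfrak t$, so $Z\in\mathfrak t$. ∎

**Proposition 2.** *If $X\in\mathfrak p$ and $|X|\le\pi$, then $d(e^Xo,o)=|X|$.*

*Proof.* The path $e^{sX}$, $0\le s\le1$, has length $|X|$. Suppose that a smooth path $g:[0,1]\to K$ from $e^X$ to $T$ has length $\ell<|X|$.

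Take its logarithm by solving
$$Z'=E_Z^{-1}(g^{-1}g'),\qquad Z(0)=X,$$
in the ball $|Z|<2\pi$. Since $\langle Z,Z'\rangle=\langle Z,E_ZZ'\rangle\le|Z|\,|g'|$, the solution satisfies $|Z(s)|\le|X|+\ell<2\pi$. It therefore exists on all of $[0,1]$. By (F2), $e^{Z(s)}=g(s)$. By Lemma 1(b), $Z(1)\in\mathfrak t$, so $Z(1)\perp X$.

Now consider the path $\sigma(Z(s))$ on $S$. It ends on the equator $S\cap(0,X)^\perp$. It starts at $\sigma(X)$, whose latitude above that equator is $|X|/2\le\pi/2$. As $S$ has radius $2$, the path has length at least $|X|$. But by Lemma 1(a) its length is at most $\ell$, a contradiction. ∎

### Conclusion

**Lower bound.** For a unit vector $U\in\mathfrak p$, the curve $\gamma_U(s)=e^{sU}o$ has unit speed. By Proposition 2 and $K$-invariance, it minimizes on every interval of length $\pi$. These curves are therefore geodesics, and every unit tangent vector at $o$ is the initial velocity of one of them. Hence $\operatorname{inj}(K/T)\ge\pi$.

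**Reflections and upper bound.** Let $\alpha$ be long and put $U=U_\alpha:=\frac12d\varphi_\alpha(J)\in\mathfrak p$. As $J$ is conjugate to $\operatorname{diag}(i,-i)$ in $SU(2)$, we have $|U|=\frac12|\alpha^\vee|=1$. Also
$$e^{\pi U}=\varphi_\alpha(J),\qquad e^{2\pi U}=\varphi_\alpha(-1)\in T .$$
The first equality and Proposition 2 give $d(o,s_\alpha)=\pi$. The second gives $\gamma_U(2\pi)=o$, so $\gamma_U$ does not minimize beyond time $\pi$. Hence $\operatorname{inj}(K/T)=\pi$.

**The scale.** This is a standard computation. Since $\mathfrak k$ is simple, $-\kappa=\lambda\langle\cdot,\cdot\rangle$ for some $\lambda>0$. For a positive root $\alpha$, let $n_\alpha=\langle\alpha,\theta^\vee\rangle=2\langle\alpha,\theta\rangle$. This integer is nonnegative because $\theta$ is dominant. It equals $2$ for $\alpha=\theta$, and is less than $2$ otherwise by Cauchy–Schwarz. Thus $\sum n_\alpha^2=2+\sum n_\alpha$, and
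$$\lambda=-\kappa(\theta,\theta)=2\sum_{\alpha>0}\langle\alpha,\theta\rangle^2=\tfrac12\sum_{\alpha>0}n_\alpha^2=1+\tfrac12\sum_{\alpha>0}n_\alpha=h^\vee .$$
Passing to the Killing metric therefore multiplies lengths by $\sqrt{h^\vee}$. This proves Theorem A. ∎

## 3. Partial and real flag manifolds

**Corollary 3.** *With the metrics induced by $-\kappa$, the following spaces also have injectivity radius $\pi\sqrt{h^\vee}$:*

1. *every partial flag manifold $K/L$, where $L$ is the centralizer of a nontrivial subtorus of $T$;*
2. *the manifold of real points of $K/T$, for the split real structure.*

*Proof.* We use the normalization of §2.

(1) The group $L$ is connected and contains $T$. So each element of $L$ lies in a maximal torus of $K$ contained in $L$. Apply Lemma 1(b) to that torus: if $|Z|<2\pi$ and $e^Z\in L$, then $Z\in\mathfrak l=\operatorname{Lie}L$. Proposition 2 and the lower bound now hold verbatim with $L,\mathfrak l^\perp$ in place of $T,\mathfrak p$.

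The long roots span $\mathfrak t$, so some long root $\alpha$ is not a root of $L$. Then $U_\alpha\in\mathfrak l^\perp$ and $e^{2\pi U_\alpha}\in L$, which gives the upper bound.

(2) Choose the $\varphi_\alpha$ from the Chevalley basis defining the real structure. The real points form the orbit $K_0o$ of a subgroup whose Lie algebra $\mathfrak k_0\subset\mathfrak p$ is spanned by the vectors $d\varphi_\alpha(J)$. For unit $U\in\mathfrak k_0$, the curve $\gamma_U$ lies in this orbit. It minimizes on $[0,\pi]$ in $K/T$, hence also in the orbit. For $U=U_\alpha$ with $\alpha$ long, it returns to $o$ at time $2\pi$. ∎

## Appendix. The cell structure on $O(3)/O(1)^3$

The paper [G] has a second theorem, on the real flag manifold $M=O(3)/O(1)^3$ with the right action of $W=\mathfrak S_3$. There it is deduced from an injectivity radius estimate, a "no antenna lemma" and a general criterion for assembling cells from walls. These can be avoided by descending a classical tessellation of $S^3$: the tiling by 48 truncated cubes, one of the spherical space form tilings going back to Threlfall and Seifert (see [GLLUW, §4.1]). We derive what we need about it.

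Put $a=(12)$, $b=(23)$, $c=aba$ and $R=\mathbb Z[W]$.

**Theorem B** (Garnier [G]). *The set $\mathcal{DV}=\{x\in M: d(x,o)\le d(x,ow)\text{ for all }w\in W\}$ is a fundamental domain and a truncated cube. The translates of its open faces form a $W$-equivariant CW structure on $M$. Its chain complex $R\to R^7\to R^{12}\to R^6$ has bases $D$, $(f_n)$, $(e_n)$, $(v_n)$ as right $R$-modules, with*

$$\begin{array}{lll}
\partial e_1=v_4ba-v_3c,&\partial e_5=v_4a-v_2,&\partial e_9=v_2ba-v_5c,\\
\partial e_2=v_5ba-v_4ba,&\partial e_6=v_1b-v_4a,&\partial e_{10}=v_3b-v_1,\\
\partial e_3=v_6-v_5ba,&\partial e_7=v_6b-v_1b,&\partial e_{11}=v_5c-v_3c,\\
\partial e_4=v_2-v_6,&\partial e_8=v_3c-v_6b,&\partial e_{12}=v_1-v_2,
\end{array}$$

$$\begin{aligned}
\partial f_1&=e_1+e_2+\dots+e_8,\\
\partial f_2&=-e_7+e_{10}b+e_{11}c-e_2ab+e_6a-e_{12}ba-e_9+e_3b,\\
\partial f_3&=-e_5+e_{12}+e_{10}-e_8ba+e_4a-e_9c-e_{11}c+e_1c,\\
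\partial f_4&=-e_8-e_3b-e_{11},\qquad \partial f_5=-e_2-e_5c-e_9b,\\
\partial f_6&=-e_4-e_7b-e_{12},\qquad \partial f_7=-e_6-e_1c-e_{10}b,\\
\partial D&=f_1(1-a)+f_2(1-b)+f_3(1-c)+(f_4+f_6)(1-ba)+(f_5+f_7)(1-ab).
\end{aligned}$$

These formulas are the columns of the three matrices in [G].

*Proof.* Let $S^3$ be the unit quaternions. The preimage in $S^3$ of the diagonal subgroup of $SO(3)$ is $Q_8=\{\pm1,\pm i,\pm j,\pm k\}$. The preimage of the group of signed permutation matrices in $SO(3)$ is the binary octahedral group $\mathcal O$. Thus, as in [CGS], $M=S^3/Q_8$ with a multiple of the round metric, and $W=\mathcal O/Q_8$.

Apart from $1$, fourteen elements of $\mathcal O$ have positive real part:

- The elements $(1\pm k)/\sqrt2$, $(1\pm i)/\sqrt2$, $(1\pm j)/\sqrt2$ have classes $a,b,c$ respectively.
- The elements $(1\pm i\pm j\pm k)/2$ have class $ab$ if the product of the signs is $+$, and $ba$ otherwise.

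**The cells.** Let
$$D=\{q\in S^3:\langle q,g\rangle\le\langle q,1\rangle\text{ for all }g\in\mathcal O\}.$$
The tiles $Dg$ and their faces form a cell decomposition of $S^3$, cut out by the normal fan of the polytope $\operatorname{conv}\mathcal O$. The group $\mathcal O$ permutes the cells freely, since an element preserving a cell fixes the nonzero sum of its vertices. So the decomposition descends to a free $W$-equivariant CW structure on $M$.

A point $q$ projects into $\mathcal{DV}$ exactly when one of its nearest points in $\mathcal O$ lies in $Q_8$. Hence $\mathcal{DV}$ is the image of $D$, and it is a fundamental domain.

Since $Q_8\subset\mathcal O$, the points of $D$ have positive real part. Write them as positive multiples of $1+\tau(xi+yj+zk)$, where $\tau=\sqrt2-1$. The fourteen elements above give the inequalities
$$|x|,|y|,|z|\le1,\qquad |x|+|y|+|z|\le2+\tau .$$
They define the truncated cube whose vertices are the permutations of $(\pm1,\pm1,\pm\tau)$. The inequalities for $\operatorname{Re}g\le0$ hold strictly on this set, since $\tau\sqrt3<1$. So $D$ is this truncated cube, and $D\cap Dg=\varnothing$ when $\operatorname{Re}g\le0$. In particular, $D$ embeds in $M$.

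An $m$-dimensional face of $D$ lies on $3-m$ facets, hence in exactly $4-m$ tiles. Its orbit therefore contains $4-m$ faces of $D$. So the numbers of orbits of cells are $24/4=6$, $36/3=12$, $14/2=7$ and $1$.

**The vertices.** Right multiplication by $g^{-1}$ carries the facet $D\cap Dg$ to the opposite facet. For $g=(1+u)/\sqrt2$ with $u\in\{\pm i,\pm j,\pm k\}$, and for imaginary $p\perp u$,
$$\big(1+\tau(u+p)\big)g^{-1}=1+\tau\Big(-u+\frac{p+u\times p}{\sqrt2}\Big).$$
Thus $a,b,c$ carry the octagons $z=\pm1$, $x=\pm1$, $y=\pm1$ respectively to their opposites, turning each by $+45^\circ$ about its outward normal $u$. This rule gives the following table of all 24 vertices, in the form $v_nw$.

| | $1$ | $a$ | $b$ | $c$ | $ab$ | $ba$ |
|---|---|---|---|---|---|---|
| $v_1$ | $(1,1,\tau)$ | | $(-1,\tau,1)$ | $(1,-1,-\tau)$ | | $(-1,-\tau,-1)$ |
| $v_2$ | $(\tau,1,1)$ | $(-\tau,1,-1)$ | | $(1,-1,\tau)$ | | $(-1,-1,-\tau)$ |
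| $v_3$ | $(-1,1,\tau)$ | | $(1,1,-\tau)$ | $(-\tau,-1,1)$ | $(\tau,-1,-1)$ | |
| $v_4$ | $(-1,\tau,-1)$ | $(-\tau,1,1)$ | $(1,-\tau,-1)$ | | | $(\tau,-1,1)$ |
| $v_5$ | $(-1,1,-\tau)$ | | $(1,\tau,-1)$ | $(-1,-1,\tau)$ | | $(1,-\tau,1)$ |
| $v_6$ | $(1,\tau,1)$ | $(\tau,1,-1)$ | $(-1,-\tau,1)$ | | | $(-\tau,-1,-1)$ |

**The boundaries.** Choose one facet from each opposite pair, oriented as part of $\partial D$.

| facet | outward normal | vertices in cyclic order |
|---|---|---|
| $f_1$ | $k$ | $v_3c,\ v_4ba,\ v_5ba,\ v_6,\ v_2,\ v_4a,\ v_1b,\ v_6b$ |
| $f_2$ | $-i$ | $v_6b,\ v_1b,\ v_3,\ v_5,\ v_4,\ v_1ba,\ v_2ba,\ v_5c$ |
| $f_3$ | $j$ | $v_4a,\ v_2,\ v_1,\ v_3b,\ v_6a,\ v_2a,\ v_5,\ v_3$ |
| $f_4$ | $-i-j+k$ | $v_3c,\ v_6b,\ v_5c$ |
| $f_5$ | $i-j+k$ | $v_5ba,\ v_4ba,\ v_2c$ |
| $f_6$ | $i+j+k$ | $v_2,\ v_6,\ v_1$ |
| $f_7$ | $-i+j+k$ | $v_1b,\ v_4a,\ v_3$ |

Define $e_1,\dots,e_{12}$ to be the oriented edges of $D$ with the endpoints given in the theorem. All of them occur in this table. They join twelve different pairs of vertex orbits, so they represent the twelve edge orbits. It follows that each edge $e_nw$ of $M$ is determined by its endpoints. Reading consecutive pairs of vertices in the row of $f_n$ now gives $\partial f_n$, term by term in the order stated.

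Finally, let $f=D\cap Dg$ be a facet. The opposite facet $fg^{-1}$ is oriented as part of the boundary of $Dg^{-1}$, so it occurs in $\partial D$ with sign $-1$. The pair contributes $f(1-g^{-1})$. Summing over the seven pairs gives the stated $\partial D$. ∎
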